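\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\String}{\mathrm{String}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sm}{\wedge}
\newcommand{\sur}{/\!/}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{On the splitting of the Tate spectrum of $\mathrm{tmf}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P42; Secondary 55N34}
\keywords{Tate spectrum}

\begin{document}

\begin{abstract}
The Tate construction tends to lower chromatic height by one. An example, due to
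Bailey and Ricka, is that the Tate spectrum of $\tmf$ at the prime 2 is a product
of suspensions of $\ko$. We give a short proof of this theorem which computes no
Ext group and uses no Adams spectral sequence. The splitting map is built from
Thom classes, and it is an equivalence by a dimension count. We also show that no
such splitting is multiplicative.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For an integer $\ell$, write $P_\ell$ for the Thom spectrum of $\ell$ copies of the
tautological line bundle $\lambda$ on $\RR P^\infty$. The zero section of $\lambda$
provides maps $P_{\ell-1}\to P_\ell$, and the Tate spectrum of a spectrum $X$ is
\begin{equation}\label{eq:limit}
t(X)=\Sigma\holim_n\,(P_{-n}\sm X).
\end{equation}
By Lin's theorem \cite{Lin80}, $t(S^0)$ is the 2-complete sphere. This underlies the
definition of the root invariant, whose tendency to raise chromatic height
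\cite{MS88} is mirrored by the tendency of $t$ to lower it. Several splittings
exhibit the latter behavior (a hat denotes 2-completion):

\begin{description}
\item[1984] Davis and Mahowald \cite{DM84} decompose $t(\ko)$ into the spectra
$\Sigma^{4i}\widehat{H\ZZ}$, $i\in\ZZ$;
\item[1986] Davis, Johnson, Klippenstein, Mahowald and Wegmann \cite{DJKMW86}
identify $t(BP\langle2\rangle)$ with $\prod_i\Sigma^{2i}\widehat{BP}\langle1\rangle$;
\item[1998] Ando, Morava and Sadofsky \cite{AMS98} split a completion of $t(E(n))$
into copies of $E(n-1)$, and obtain a multiplicative splitting after a base
extension;
\item[2019] Li, Lorman and Quigley \cite{LLQ19} prove an additive analogue for the
Real Johnson--Wilson theories.
\end{description}

Our aim is a short proof of the corresponding theorem for the connective spectrum
of topological modular forms, which is due to Bailey and Ricka
\cite[Theorem~1.1]{BR}. Throughout, spectra are localized at 2, $H=H\FF_2$, and
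homology and cohomology have coefficients in $\FF_2$.

\begin{thm}\label{thm:main}
There is a weak equivalence of spectra
\[
t(\tmf)\simeq\prod_{i\in\ZZ}\Sigma^{8i}\,\widehat{\ko}.
\]
\end{thm}

The completion is left implicit in \cite{BR}. It is forced, since $t(\tmf)$ is
2-complete.

The argument of \cite{BR} works one stage of the tower \eqref{eq:limit} at a time.
It uses a filtration of $H^*P_{-1}$, an auxiliary five-cell complex, two Ext charts,
Mahowald's stable decomposition of $H^*\ko$, and several Adams spectral sequences,
and it must then compare the splittings of successive stages. We need none of
these. We write down a unit $x\in\pi_8t(\tmf)$ and a single map
$g\colon\ko\to t(\tmf)$, and a dimension count shows that the maps $x^ig$ give the
splitting.

Let $\SA$ be the Steenrod algebra and $\SA(n)$ the subalgebra generated by
$Sq^1,\dots,Sq^{2^n}$. We quote the following standard theorems, none of which
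concerns Tate spectra or projective spaces.
\begin{enumerate}
\item[(A)] The ring spectra $\ko$ and $\tmf$ are connective and of finite type, with
$H^*\ko\cong\SA\sur\SA(1)$ \cite{Sto63} and $H^*\tmf\cong\SA\sur\SA(2)$
\cite{Mat16}.
\item[(B)] There is a ring map $M\String\to\tmf$, so string bundles have Thom
classes in $\tmf$-cohomology (\cite{AHR10}; see also \cite[Chapter~10]{DFHH14}).
\item[(C)] There is a map of spectra $\ko\to M\Spin$ which is an isomorphism on
$\pi_0$ \cite{ABP67}.
\item[(D)] There is a finite spectrum $Y$ whose cohomology is a nonzero free
$\SA(2)$-module \cite{Mit85}.
\end{enumerate}
For comparison, \cite{BR} also quotes (A), together with the 8-fold periodicity of
$\tmf\sm P_\ell$, which is a consequence of (B).

The map $g$ comes from a spin orientation of $t(\tmf)$, and that orientation is not
new. It is a real form of the ``sharp'' construction of Ando, French and Ganter
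\cite{AFG08}, and a special case of a remark of Carmeli and Luecke
\cite[\S2.1]{CL25}. We construct it in full, adapting the description of the
complex case given by Bauer and Yamashita \cite[\S3.4]{BY26}. The use of (D) to turn
spectra such as $\ko$ and $\tmf$ into finite wedges of Eilenberg--Mac\,Lane spectra
appears in work of Mahowald and Rezk \cite{MR99}. What is added here is the argument
of Section~\ref{sec:splitting}, which shows that $x$ and $g$ alone force the
splitting.

To construct $x$ and $g$ we use the second description of the Tate spectrum, due to
Greenlees and May \cite[\S16]{GM95}:
\begin{equation}\label{eq:colimit}
t(X)\simeq\hocolim_n F(P_{-n},X).
\end{equation}
The right side is the fixed point spectrum of $F(EC_{2+},X)\sm\tilde EC_2$, with
$\tilde EC_2$ written as a union of representation spheres. If $X$ is a homotopy
commutative ring spectrum then so is $t(X)$, naturally in $X$, and the product on
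$\pi_*t(X)=\varinjlim X^{-*}(P_{-n})$ is induced by the Thom diagonals
$P_{k+\ell}\to P_k\sm P_\ell$. For example, $t(H)$ is an $H$-module with
\begin{equation}\label{eq:tH}
\pi_kt(H)=\varinjlim H^{-k}(P_{-n})=\FF_2\qquad\text{for every }k\in\ZZ.
\end{equation}

In \cite[Theorem~1.2]{BR} the splitting is restated, without a separate proof, as an
equivalence of ring spectra $t(\tmf)\simeq\ko[x^{\pm1}]$. Our equivalence does carry
the bottom cell of the $i$th factor to the $i$th power of a unit $x$. However, an
equivalence of ring spectra with $\ko[x^{\pm1}]$, or with a completion of it, would
give a ring map from $\ko$, and this is impossible.

\begin{thm}\label{thm:ring}
There is no map of homotopy ring spectra $\ko\to t(\tmf)$.
\end{thm}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:thom} and
\ref{sec:splitting}. Section~\ref{sec:ring} is independent of them and proves
Theorem~\ref{thm:ring}.

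\section{Some Thom classes}\label{sec:thom}

Recall that $B\String$ is the 4-connected cover of $BO$. Hence a virtual bundle of
rank zero which is pulled back from a 4-connected space is string, and by (B) it has
a Thom class in $\tmf$-cohomology. We apply this twice. Note also that a Thom class
of the zero bundle over $\RR P^\infty$ is a unit of $\tmf^0(P_0)$, by the Thom
isomorphism, and so represents a unit of $\pi_0t(\tmf)$.

\begin{prop}\label{prop:x}
There is a unit $x\in\pi_8t(\tmf)$.
\end{prop}

\begin{proof}
Since $\widetilde{KO}(\RR P^4)=\ZZ/8$, the bundles $\pm8(\lambda-1)$ are pulled back
from the 4-connected space $\RR P^\infty/\RR P^4$. So there are Thom classes in
$\tmf^{-8}(P_{-8})$ and $\tmf^{8}(P_8)$. Their product is a Thom class of the zero
bundle, so the first of them represents a unit $x$.
\end{proof}

\begin{prop}\label{prop:g}
There is a map of spectra $g\colon\ko\to t(\tmf)$ with $g_*(1)=1$ on $\pi_0$.
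\end{prop}

\begin{proof}
Let $\gamma$ be the universal virtual bundle of rank zero over $B\Spin$. The bundle
$\xi=\gamma\otimes(\lambda-1)$ over $B\Spin\times\RR P^\infty$ is pulled back from
$B\Spin\sm\RR P^\infty$, which is 4-connected because $B\Spin$ is 3-connected.
Choose a Thom class $U\colon\Th(\xi)\to\tmf$.

Let $B_n$ be the 3-connected cover of $BO(n)$, let $V_n$ be its tautological
$n$-plane bundle, and put $M_n=\Th(n-V_n)$. Then $\hocolim B_n=B\Spin$, and
$\hocolim M_n=\Th(-\gamma)$ is equivalent to $M\Spin$ by the inversion map of
$B\Spin$. Its bottom cell is $M_0=S^0$. Over $B_n\times\RR P^\infty$ we have
\[
\xi=(V_n-n)\otimes(\lambda-1)=(n-V_n)-n\lambda+V_n\otimes\lambda,
\]
so the zero section of the vector bundle $V_n\otimes\lambda$ gives a map
$\zeta_n\colon M_n\sm P_{-n}\to\Th(\xi)$. The bundle $V_{n+1}\otimes\lambda$
restricts over $B_n\times\RR P^\infty$ to $(V_n\otimes\lambda)\oplus\lambda$, whose
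zero section is that of $\lambda$ followed by that of $V_n\otimes\lambda$. Therefore
the square
\[
\begin{CD}
M_n\sm P_{-n-1} @>>> M_n\sm P_{-n}\\
@VVV @VV{\zeta_n}V\\
M_{n+1}\sm P_{-n-1} @>{\zeta_{n+1}}>> \Th(\xi)
\end{CD}
\]
commutes up to homotopy. So the adjoints $M_n\to F(P_{-n},\tmf)$ of the maps
$U\zeta_n$ are compatible, and by \eqref{eq:colimit} they induce a map of telescopes
$M\Spin\to t(\tmf)$. On the bottom cell this map is represented by $U\zeta_0$, a
Thom class of the zero bundle. Composing with the map in (C), we obtain a map
$\ko\to t(\tmf)$ which carries $1$ to a unit. Multiply it by the inverse of that
unit.
\end{proof}

\section{The splitting of the Tate spectrum}\label{sec:splitting}

Put $W=\bigvee_{i\in\ZZ}\Sigma^{8i}\ko$ and
$\Pi=\prod_{i\in\ZZ}\Sigma^{8i}\widehat{\ko}$, and consider
\[
\Pi\xleftarrow{\ \iota\ }W\xrightarrow{\ f\ }t(\tmf),
\]
where $\iota$ is the canonical map and $f$ is $x^ig$ on the $i$th summand. We show
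that both maps are $H$-localizations in the sense of Bousfield \cite{Bou79}. There
are three steps: $f$ is injective in homology (Lemma~\ref{lem:injective}); both maps
are isomorphisms in homology (Lemma~\ref{lem:count}); and both targets are $H$-local
(Lemma~\ref{lem:local}). The first step is the familiar observation that injectivity
of a map of comodules can be tested on primitives.

\begin{lem}\label{lem:injective}
The map $f_*\colon H_*W\to H_*t(\tmf)$ is injective.
\end{lem}

\begin{proof}
Let $b_j\in H_{8j}W$ be the bottom class of the $j$th summand. Then $f_*b_j$ is the
Hurewicz image of $x^j$. This is nonzero, because $x^j$ maps to a unit of the nonzero
ring $\pi_*t(H)$, and the Hurewicz map of the $H$-module $t(H)$ is injective.

Let $\SA$ act on the right of homology, dually to its action on cohomology. Since
$H^*\ko$ is a cyclic $\SA$-module, every nonzero homogeneous element of $H_*\ko$ is
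carried to the bottom class by some homogeneous operation. Now let $w\in H_*W$ be
nonzero and homogeneous, with components $w_i\in H_*\Sigma^{8i}\ko$. Only finitely
many $w_i$ are nonzero. Let $j$ be least with $w_j\neq0$, and choose a homogeneous
$a\in\SA$ with $w_ja=b_j$. For $i>j$ we have $w_ia\in H_{8j}\Sigma^{8i}\ko=0$. Thus
$wa=b_j$, and $(f_*w)a=f_*b_j\neq0$.
\end{proof}

\begin{lem}\label{lem:count}
The maps $f$ and $\iota$ induce isomorphisms in homology.
\end{lem}

\begin{proof}
Take $Y$ as in (D). By the K\"unneth theorem it is enough to show that $f\sm Y$ and
$\iota\sm Y$ are equivalences.

Let $r$ be the rank of $H^*Y$ over $\SA(2)$. The Hopf algebra $\SA(2)$, of dimension
$64$, is free over its Hopf subalgebra $\SA(1)$, of dimension $8$ \cite{MM65}. So
$H^*Y$ is free of rank $8r$ over $\SA(1)$. By (A) and the isomorphism
$\SA\sur\SA(n)\otimes H^*Y\cong\SA\otimes_{\SA(n)}H^*Y$, the $\SA$-modules
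$H^*(\tmf\sm Y)$ and $H^*(\ko\sm Y)$ are free of ranks $r$ and $8r$. These spectra
are bounded below and of finite type, so a choice of bases gives equivalences
\[
\tmf\sm Y\simeq\bigvee_{k=1}^{r}\Sigma^{m_k}H,\qquad
\ko\sm Y\simeq\bigvee_{k=1}^{8r}\Sigma^{n_k}H .
\]
Smashing with the finite spectrum $Y$ commutes with homotopy limits. Hence
\[
t(\tmf)\sm Y\simeq\bigvee_{k=1}^{r}\Sigma^{m_k}t(H),\qquad
W\sm Y\simeq\bigvee_{k=1}^{8r}\ \bigvee_{i\in\ZZ}\Sigma^{n_k+8i}H .
\]
By \eqref{eq:tH}, the homotopy groups of each of these two spectra have total
dimension $8r$ in any eight consecutive degrees. The map $f\sm Y$ is injective in
homology by Lemma~\ref{lem:injective}, and the Hurewicz map of $W\sm Y$ is
injective. So $f\sm Y$ is injective in homotopy, and by the count it is bijective.

Finally, $\ko\sm Y$ is 2-complete, so $\iota\sm Y$ is the canonical map from the
wedge of the spectra $\Sigma^{8i}\ko\sm Y$ to their product. It is an equivalence
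because only finitely many of them have nonzero homotopy in any given degree.
\end{proof}

Recall that a spectrum $Z$ is $H$-local if $F(C,Z)\simeq*$ whenever $H_*C=0$.

\begin{lem}\label{lem:local}
The spectra $t(\tmf)$ and $\Pi$ are $H$-local.
\end{lem}

\begin{proof}
The class of $H$-local spectra contains $H$ and is closed under shifts and homotopy
limits. By Postnikov towers, it contains every bounded below spectrum whose homotopy
groups are finite 2-groups. This applies to $\ko/2^k$, so
$\widehat{\ko}=\holim_k\ko/2^k$ and $\Pi$ are local. It also applies to
$P_{-n}\sm\tmf$ for odd $n$, since then each integral homology group of $P_{-n}$ is
$\ZZ/2$ or $0$. The odd $n$ are cofinal in \eqref{eq:limit}, so $t(\tmf)$ is local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\iota$ is a homology isomorphism and $t(\tmf)$ is $H$-local, there is a map
$e\colon\Pi\to t(\tmf)$ with $e\iota\simeq f$. The fiber of $e$ has zero homology by
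Lemma~\ref{lem:count} and is $H$-local by Lemma~\ref{lem:local}. Its identity map is
therefore null, and $e$ is an equivalence.
\end{proof}

\section{The ring structure of the Tate spectrum}\label{sec:ring}

The obstruction to a ring map is that a formal group which degenerates from height 1
to height 2 does not become multiplicative over any finite extension. This
phenomenon goes back to Igusa \cite{Igu68}; compare the base extension in
\cite{AMS98}. We need only the following elementary form of it. The order of a
nonzero power series is the degree of its lowest nonzero term.

\begin{lem}\label{lem:series}
Let $R$ be a discrete valuation ring of characteristic $2$, with uniformizer $\varpi$
and fraction field $K$. Suppose that the reduction of $s(y)\in y^2R[[y]]$ modulo
$\varpi$ has order $4$. Then no nonzero $\phi(y)\in yK[[y]]$ satisfies
$\phi(s(y))=\phi(y)^2$.
\end{lem}

\begin{proof}
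Let $\phi=\sum c_ny^n$ be a nonzero solution. Comparing coefficients of $y^{2n}$
expresses $c_n^2$ as an $R$-linear combination of $c_1,\dots,c_n$. By induction each
$c_n$ is integral over $R$, and so lies in $R$. Write $\phi=\varpi^m\phi_0$, where
$m\geq0$ and $\phi_0\in yR[[y]]$ has nonzero reduction, of order $d\geq1$. Then
$\phi_0(s(y))=\varpi^m\phi_0(y)^2$. Modulo $\varpi$ the left side has order $4d$,
whereas the right side is zero or has order $2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Let $E$ be the Lubin--Tate spectrum of the supersingular elliptic curve over $\FF_4$.
It is even periodic and receives a ring map from $\tmf$ \cite[Chapter~12]{DFHH14}.
Its formal group law $G$ over $E_0=W(\FF_4)[[u_1]]$ satisfies $[2](y)\equiv u_1y^2$
modulo $(2,y^3)$, and $[2](y)$ has order $4$ modulo $(2,u_1)$. The spectrum $t(E)$ is
even periodic with $\pi_0t(E)=E_0((z))/[2](z)$ \cite{AMS98}. Modulo $2$, the equation
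$[2](z)/z^2=0$ can be solved for $u_1$ as an element of $z\FF_4[[z]]$. Making this
substitution, and sending the periodicity generator to $1$, we obtain a ring
homomorphism
\[
\pi_*t(E)\to L=\FF_4((z)).
\]
The image $s(y)$ of $[2](y)$ lies in $y^2\FF_4[[z]][[y]]$ and has order $4$ modulo
$z$.

Suppose there is a ring map $\ko\to t(\tmf)$. Together with the complex orientation
of $E$ it gives a ring map $MU\sm\ko\to t(E)$, and hence a homomorphism
$MU_*\ko\to L$ whose restriction to $MU_*$ classifies $G$ over $L$. By Wood's
equivalence of $\ko$-modules $\ku\simeq\ko\sm C\eta$ (see \cite{Mat16}) and the
vanishing of $\eta$ in $MU$, the evenly graded commutative ring $MU_*\ku$ is free of
rank $2$ over $MU_*\ko$. So $MU_*\ku\otimes_{MU_*\ko}L$ has a residue field $K$, of
degree at most $2$ over $L$.

Over $MU_*\ku$, and therefore over $K$, the formal group law coming from $MU$ is
strictly isomorphic to the law $y+y'+vyy'$ coming from $\ku$. Thus there is a series
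$\psi(y)=y+\cdots$ over $K$ with $\psi(s(y))=v\psi(y)^2$, and $v\neq0$ in $K$ because
$s\neq0$. The series $\phi=v\psi$ contradicts Lemma~\ref{lem:series}, applied to the
valuation ring of $K$.
\end{proof}

\end{document}
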